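\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent \textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\Et}{\tilde{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lb}{\bar{\Lambda}}
\begin{document}

\title{Invariant and ergodic measures for $G$-diffusions\\ via Brownian scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Li, Wang and Zheng proved that a dissipative stochastic differential equation driven by
$G$-Brownian motion has a unique invariant expectation and a unique ergodic expectation, that
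each is represented by a weakly compact family of probability measures, and that the two can
differ. We give a short proof. Solving the equation for one unit of time and then applying
Brownian scaling is a contraction of the Banach space $L_G^{2p}(\Omega_1)$. The distribution of
its fixed point is the invariant expectation, and the ergodic expectation follows by
subadditivity. The proof needs no a priori moment bound uniform in time, no Daniell--Stone
theorem and no backward equations.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60G65

\section{Introduction}

Peng's $G$-expectation \cite{P10} is the supremum of the expectations under a family of
martingale laws, and serves as a model for uncertain volatility. Stochastic differential
equations driven by the associated $G$-Brownian motion ($G$-SDEs) are well posed when their
coefficients are Lipschitz (see \cite{G,P10}).

The long-time behaviour of dissipative $G$-SDEs was described by Hu, Li, Wang and Zheng
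\cite{HLWZ}. Let $X^x$ be the solution started at $x$, and let $f$ belong to the class
$C_{2p,Lip}(\R^n)$ defined in section 3. Their result is that the limits
\[
\Lb[f]=\lim_{t\to\infty}\E[f(X^x_t)],\qquad
\Lambda[f]=\lim_{T\to\infty}\frac1T\E\Big[\int_0^Tf(X^x_t)dt\Big]
\]
exist and do not depend on $x$. The first is reached exponentially fast and is the only
invariant expectation. Each is a supremum over a weakly compact family of probability measures,
and $\Lambda\neq\Lb$ is possible. Their proof obtains $\Lb[f]$ from two It\^o estimates, a
contraction estimate and a moment bound uniform in time. It then recovers the measures by the
Daniell--Stone theorem and checks tightness and closedness. For $\Lambda$ it relies on the
theory of ergodic $G$-BSDEs of Hu and Wang \cite{HW}.

Among later works, Feng and Zhao \cite{FZ} build a stationary process from a given invariant
expectation. Huang, Liu, Peng and Qu \cite{HLPQ} obtain invariant expectations, mixing and laws
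of large numbers for dissipative equations with locally Lipschitz coefficients and bounded
diffusion coefficient. Zhao and Zhao \cite{ZZ1,ZZ2} prove Harris-type theorems by contraction in
a complete metric space of sublinear expectations. Their applications to $G$-SDEs allow weaker
dissipativity but require ellipticity.

Our purpose is to give a simpler proof of the result of \cite{HLWZ}. The idea is to look for a
random variable rather than a functional. The map that sends a value at time $1$ to the solution
at time $2$ is a contraction from $L^{2p}_G(\Omega_1)$ to $L^{2p}_G(\Omega_2)$, and Brownian
scaling maps the second space isometrically back to the first. The composition has a fixed point
$\xi$, and we put $\Lb[f]=\E[f(\xi)]$. Thus the contraction estimate is the only It\^o
computation. The invariant measures need no construction, since they are the laws of $\xi$ under
the measures that represent $\E$. The solution issued from $\xi$ is stationary, so $\Lambda$
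exists by Fekete's subadditive lemma \cite{F}. As a by-product, both representations hold on all
of $C_{2p,Lip}(\R^n)$, where \cite{HLWZ} has $C_{2p-1,Lip}(\R^n)$.

The contraction estimate and the short deduction of uniqueness from convergence come from
\cite{HLWZ}, and both are proved again below. The fixed point is a form of the classical device
of starting a contracting system in the remote past (see \cite{DZ,DF}), and the exchange of time
shifts for scalings goes back to Lamperti \cite{L}. We have not seen scaling used in this way for
$G$-SDEs.

Section 2 lists the background facts. Section 3 constructs $\xi$ and recovers Theorems 3.3, 3.9,
3.12 and 3.13 of \cite{HLWZ}. Section 4 treats the ergodic expectation and its measures, and
gives an example with $\Lambda\ne\Lb$ for every nonlinear $G$.

\section{Preliminaries}

The material of this section is standard; see \cite{DHP,HP,P10}.

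\begin{definition}
A sublinear expectation on a vector lattice of functions containing the constants is a
real-valued functional $\Et$ that is monotone, subadditive and positively homogeneous, and
satisfies $\Et[c]=c$ for constants $c$.
\end{definition}

Such a functional satisfies $|\Et[X]-\Et[Y]|\le\Et[|X-Y|]$.

Fix a monotone sublinear function $G$ on the space $\mathbb S_d$ of symmetric $d\times d$
matrices. It may be degenerate. Let $B$ be the canonical process on
$\Omega=C_0([0,\infty);\R^d)$ and let $\E$ be the $G$-expectation. Write $L_{ip}(\Omega_T)$ for
the set of variables $\varphi(B_{t_1},\dots,B_{t_k})$ with $t_i\le T$ and $\varphi$ bounded and
Lipschitz. For $m\geq1$, the Banach space $L^m_G(\Omega_T)$ is its completion in the norm
$\|\zeta\|_m=\E[|\zeta|^m]^{1/m}$. We use the same symbols for $\R^n$-valued variables.

\begin{theorem}[\cite{DHP,HP}]\label{rep}
There is a convex, weakly compact set $\mathcal P$ of probability measures on $\Omega$ such that
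$\E[\zeta]=\sup_{P\in\mathcal P}E_P[\zeta]$ for all $T>0$ and $\zeta\in L^1_G(\Omega_T)$.
\end{theorem}

Convexity is obtained by passing to the closed convex hull, which is still tight. We shall use
three further facts. Repeated indices are summed.

\begin{description}
\item[(P1)] The process $(\sqrt2B_{t/2})_{t\ge0}$ is again a $G$-Brownian motion, so it has the
same finite-dimensional distributions as $B$ under $\E$.
\item[(P2)] Under each $P\in\mathcal P$, the process $B$ is a continuous martingale, the
$G$-stochastic integrals agree a.s.\ with the classical ones, and
$A_{ij}(t)d\langle B^i,B^j\rangle_t\le2G(A(t))dt$ for every continuous $\mathbb S_d$-valued
process $A$.
\item[(P3)] If $A$ is also deterministic, then
$\E[\int_0^tA_{ij}(s)d\langle B^i,B^j\rangle_s]=\int_0^t2G(A(s))ds$.
\end{description}

The last fact is needed only for Example \ref{ex}.

\section{Invariant measures}

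Fix $p\ge1$ and write $\|\cdot\|=\|\cdot\|_{2p}$. Let $\cH=C_{2p,Lip}(\R^n)$ be the space of
functions $f:\R^n\to\R$ for which there is a constant $K_f$ with
\[
|f(x)-f(x')|\le K_f(1+|x|^{2p-1}+|x'|^{2p-1})|x-x'|,\qquad x,x'\in\R^n.
\]
It contains $|x|^{2p}$ and all Lipschitz functions. By H\"older's inequality,
\begin{equation}\label{holder}
\E[|f(\zeta)-f(\zeta')|]\le K_f\big(1+\|\zeta\|^{2p-1}+\|\zeta'\|^{2p-1}\big)\|\zeta-\zeta'\|.
\end{equation}
In particular $\zeta\mapsto f(\zeta)$ maps $L^{2p}_G(\Omega_T)$ continuously into
$L^1_G(\Omega_T)$.

We study the $G$-SDE
\begin{equation}\label{sde}
X^{s,\zeta}_t=\zeta+\int_s^tb(X^{s,\zeta}_r)dr
+\int_s^th_{ij}(X^{s,\zeta}_r)d\langle B^i,B^j\rangle_r
+\int_s^t\sigma(X^{s,\zeta}_r)dB_r,\qquad t\ge s,
\end{equation}
with coefficients $b,h_{ij}=h_{ji}:\R^n\to\R^n$ and $\sigma:\R^n\to\R^{n\times d}$, and we put
$X^x=X^{0,x}$. The hypotheses are those of \cite{HLWZ}. With $\Delta g=g(x)-g(x')$, they ask for
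constants $L,\eta>0$ such that, for all $x,x'\in\R^n$,
\begin{description}
\item[(H1)] $|\Delta b|+\sum_{i,j}|\Delta h_{ij}|+|\Delta\sigma|\le L|x-x'|$;
\item[(H2)] $\langle x-x',\Delta b\rangle+G(A(x,x'))\le-\eta|x-x'|^2$, where
\[
A(x,x')=(2p-1)(\Delta\sigma)^{\top}\Delta\sigma+2\big(\langle x-x',\Delta h_{ij}\rangle\big)_{i,j=1}^d.
\]
\end{description}
For $f\in\cH$, set
\[
U_tf(x)=\E[f(X^x_t)],\qquad V_tf(x)=\E\Big[\int_0^tf(X^x_r)dr\Big].
\]
The next lemma recalls well-posedness and the Markov property (see \cite[Chapter V]{P10} and
\cite{G}). It concerns bounded time intervals and does not involve (H2).

\begin{lemma}\label{basic}
Assume \emph{(H1)}.
\begin{description}
\item[(i)] For $m\ge2$ and $\zeta\in L^m_G(\Omega_s)$, equation \eqref{sde} has a unique
solution. The variable $X^{s,\zeta}_t$ lies in $L^m_G(\Omega_t)$. In the norm $\|\cdot\|_m$ it is
continuous in $t$, and Lipschitz in $\zeta$ uniformly for bounded $t$. Moreover
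$X^{s,\zeta}_t=X_t^{r,X^{s,\zeta}_r}$ for $s\le r\le t$.
\item[(ii)] The operators $U_t$ and $V_t$ map $\cH$ into $\cH$, and for $f\in\cH$ and
$\zeta\in L^{2p}_G(\Omega_s)$,
\begin{equation}\label{markov}
\E[f(X^{s,\zeta}_{s+t})]=\E[U_tf(\zeta)],\qquad
\E\Big[\int_0^tf(X^{s,\zeta}_{s+r})dr\Big]=\E[V_tf(\zeta)].
\end{equation}
In particular $U_{s+t}=U_sU_t$.
\end{description}
\end{lemma}

Membership in $L^m_G$ is often stated only for $m=2$, and \eqref{markov} only for Lipschitz $f$.
The form above follows by truncation. Indeed, for bounded $\zeta$ the solution has moments of
all orders, so it lies in every $L^m_G$. If $\pi_N$ is the projection onto the ball of radius
$N\ge1$, then $f\circ\pi_N$ is Lipschitz and differs from $f$ by at most $3K_f|x|^{2p+1}/N$.
Letting $N\to\infty$ gives \eqref{markov} for bounded $\zeta$. Finally, \eqref{holder} and the
Lipschitz dependence on $\zeta$ show that $U_tf,V_tf\in\cH$, and extend both statements to all
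$\zeta$ by density.

Assumption (H2) enters only through the following estimate (compare
\cite[Lemma 3.2(i)]{HLWZ}).

\begin{lemma}\label{contr}
Assume \emph{(H1)} and \emph{(H2)}. For $\zeta,\zeta'\in L^{2p}_G(\Omega_s)$ and $t\ge s$,
\[
\|X^{s,\zeta}_t-X^{s,\zeta'}_t\|\le e^{-\eta(t-s)}\|\zeta-\zeta'\|.
\]
\end{lemma}

\begin{proof}
Call the two solutions $X$ and $X'$, put $D=X-X'$, and fix $P\in\mathcal P$. The Hessian of
$|x|^{2p}$ is at most $2p(2p-1)|x|^{2p-2}I$. Hence It\^o's formula, followed by (P2) and (H2),
gives
\begin{align*}
d|D|^{2p}&\le2p|D|^{2p-2}\Big(\langle D,b(X)-b(X')\rangle dt
+\tfrac12A_{ij}(X,X')d\langle B^i,B^j\rangle\Big)+dM\\
&\le-2p\eta|D|^{2p}dt+dM,
\end{align*}
where $M$ is a local martingale under $P$. So $e^{2p\eta(t-s)}|D_t|^{2p}$ is a nonnegative local
supermartingale, and by Fatou's lemma its $P$-expectation is at most $E_P[|\zeta-\zeta'|^{2p}]$.
Take the supremum over $P$.
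\end{proof}

We come to the main step.

\begin{lemma}\label{fix}
Assume \emph{(H1)} and \emph{(H2)}. There is $\xi\in L^{2p}_G(\Omega_1)$ such that
\[
\E[f(X^{1,\xi}_2)]=\E[f(\xi)]\qquad\text{for all }f\in\cH.
\]
\end{lemma}

\begin{proof}
Define a linear map $S:L_{ip}(\Omega_2)\to L_{ip}(\Omega_1)$ by
\[
S\big(\varphi(B_{t_1},\dots,B_{t_k})\big)=\varphi(\sqrt2B_{t_1/2},\dots,\sqrt2B_{t_k/2}).
\]
By (P1), $\E[f(S\zeta)]=\E[f(\zeta)]$ for all $f\in\cH$. Taking $f=|x|^{2p}$, we see that $S$
extends to an isometry from $L^{2p}_G(\Omega_2)$ to $L^{2p}_G(\Omega_1)$. By \eqref{holder}, the
extension satisfies the same identity. By Lemma \ref{contr},
\[
\Phi(\zeta)=S(X^{1,\zeta}_2)
\]
is a contraction of the Banach space $L^{2p}_G(\Omega_1)$ with ratio $e^{-\eta}$. Its fixed
point $\xi$ has the required property.
\end{proof}

From now on we set
\[
\Lb[f]=\E[f(\xi)],\qquad Z_t=X^{1,\xi}_{1+t}\quad(t\geq0).
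\]
Clearly $\Lb$ is a sublinear expectation on $\cH$, and $\E[f(Z_t)]=\Lb[U_tf]$ by \eqref{markov}.

\begin{definition}[\cite{HLWZ}]
A sublinear expectation $\Et$ on $\cH$ is invariant if $\Et\circ U_t=\Et$ for all $t\ge0$.
\end{definition}

\begin{theorem}\label{main}
Assume \emph{(H1)} and \emph{(H2)}. Then $\Lb$ is the unique invariant expectation. Moreover:
\begin{description}
\item[(i)] there is a constant $C$ such that, for all $f\in\cH$, $x\in\R^n$ and $t\ge0$,
\[
|\E[f(X^x_t)]-\Lb[f]|\le CK_f(1+|x|^{2p})e^{-\eta t};
\]
\item[(ii)] if a sublinear expectation $\Et$ on $\cH$ satisfies $\Et\circ U_{t_0}=\Et$ for a
single $t_0>0$, then $\Et=\Lb$.
\end{description}
\end{theorem}

\begin{proof}
Let $I=\{t\ge0:\Lb\circ U_t=\Lb\}$. This set is closed under addition, and it contains $1$ by
Lemma \ref{fix}. We prove (i) and (ii) for times in $I$, and then show that $I=[0,\infty)$.

Let $t\in I$. Then $\|Z_t\|=\|\xi\|$. Lemma \ref{contr} gives
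$\|X^{1,x}_{1+t}-Z_t\|\le e^{-\eta t}(|x|+\|\xi\|)$, and hence also
$\|X^{1,x}_{1+t}\|\le|x|+2\|\xi\|$. Inserting these three bounds in \eqref{holder}, we get
\begin{equation}\label{couple}
\E[|f(X^{1,x}_{1+t})-f(Z_t)|]\le CK_f(1+|x|^{2p})e^{-\eta t},
\end{equation}
where $C$ depends only on $p$ and $\|\xi\|$. This gives (i) at time $t$, because
$\E[f(X^{1,x}_{1+t})]=U_tf(x)$ and $\E[f(Z_t)]=\Lb[f]$.

Let $\Et$ be as in (ii), with $t_0\in I$. Using (i) at the times $kt_0\in I$, we find
\[
|\Et[f]-\Lb[f]|=|\Et[U_{kt_0}f]-\Lb[f]|\le CK_f\,\Et[1+|x|^{2p}]\,e^{-\eta kt_0}\to0
\quad\text{as }k\to\infty.
\]

Finally, let $t\ge0$ be arbitrary. The sublinear expectation $\Et=\Lb\circ U_t$ satisfies
$\Et\circ U_1=\Lb\circ U_1\circ U_t=\Et$. By (ii) with $t_0=1$ it equals $\Lb$, so $t\in I$.
\end{proof}

The invariant measures can now be read off. Let $\cH^*$ be the space of all linear functionals
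on $\cH$, with the topology of pointwise convergence. We identify a probability measure $\mu$
having a finite moment of order $2p$ with the functional $f\mapsto\int fd\mu$. Since $\cH$
contains the bounded Lipschitz functions, a set of such measures that is compact in $\cH^*$ is
weakly compact.

\begin{theorem}\label{measures}
Assume \emph{(H1)} and \emph{(H2)}. The family
$\bar{\mathcal M}=\{P\circ\xi^{-1}:P\in\mathcal P\}$ is convex and compact in $\cH^*$, hence
weakly compact, and
\[
\Lb[f]=\max_{\mu\in\bar{\mathcal M}}\int_{\R^n}fd\mu\qquad\text{for all }f\in\cH.
\]
\end{theorem}

\begin{proof}
For $f\in\cH$ we have $f(\xi)\in L^1_G(\Omega_1)$. So $P\mapsto E_P[f(\xi)]$ is a uniform limit
on $\mathcal P$ of continuous functions $P\mapsto E_P[\zeta]$ with $\zeta\in L_{ip}(\Omega_1)$.
Thus $\bar{\mathcal M}$ is a continuous affine image of $\mathcal P$, and all the claims follow
from Theorem \ref{rep}.
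\end{proof}

\begin{remark}{\upshape
The fixed point satisfies $\|\xi\|\le\|\Phi(0)\|/(1-e^{-\eta})=\|X^0_1\|/(1-e^{-\eta})$.
Therefore $C$ is controlled by $G,L,\eta,n,p$ and the values of the coefficients at the origin.
The last dependence is left implicit in \cite{HLWZ}, but it cannot be removed: for
$dX=(c-X)dt$, $f(y)=y$ and $x=0$, the left side of Theorem \ref{main}(i) is $|c|e^{-t}$.
}\end{remark}

\begin{remark}{\upshape
The iterate $\Phi^k(0)$ runs the equation for $k$ units of time, reading its successive blocks of
noise from the intervals $[2^{-k},2^{-k+1}],\dots,[\frac12,1]$. So $\xi$ stores an infinite past
in $(0,1]$. The blocks keep their chronological order, which matters because independence under
$\E$ is not a symmetric relation.
}\end{remark}

\section{Ergodic measures}

\begin{definition}[\cite{HLWZ}]
A sublinear expectation $\Et$ on $\cH$ is ergodic if $\Et[f]=\lim_{T\to\infty}V_Tf(x)/T$ for all
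$f\in\cH$ and $x\in\R^n$.
\end{definition}

There is at most one ergodic expectation, and the issue is the existence of the limit. We
compute it along $Z$. For $f\in\cH$, put
\[
a_f(T)=\E\Big[\int_0^Tf(Z_t)dt\Big].
\]

\begin{theorem}\label{erg}
Assume \emph{(H1)} and \emph{(H2)}. The ergodic expectation $\Lambda$ exists, and
\[
\Lambda[f]=\inf_{T>0}\frac{a_f(T)}{T}\le\Lb[f]\qquad\text{for all }f\in\cH.
\]
\end{theorem}

\begin{proof}
By Lemma \ref{basic} and the invariance of $\Lb$, the quantity
\[
\E\Big[\int_s^{s+T}f(Z_t)dt\Big]=\E[V_Tf(Z_s)]=\Lb[V_Tf]
\]
does not depend on $s\geq0$. Hence $a_f(s+T)\le a_f(s)+a_f(T)$. Invariance also gives
$a_f(T)\le T\Lb[f]$ and $|a_f(T)|\le T\Lb[|f|]$. For each $\tau>0$ we therefore have
$a_f(T)\le\lfloor T/\tau\rfloor a_f(\tau)+\tau\Lb[|f|]$, so that
$\limsup_{T\to\infty}a_f(T)/T\le a_f(\tau)/\tau$. Thus $a_f(T)/T$ converges to its infimum, which
is finite and which we call $\Lambda[f]$. As a pointwise limit of sublinear expectations,
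$\Lambda$ is a sublinear expectation. Finally, \eqref{couple} holds for all $t\geq0$, and
integrating it gives
\[
|V_Tf(x)-a_f(T)|\le CK_f(1+|x|^{2p})/\eta.
\]
So $V_Tf(x)/T\to\Lambda[f]$ for every $x$.
\end{proof}

\begin{theorem}
Assume \emph{(H1)} and \emph{(H2)}. There is a weakly compact family
$\mathcal M\subset\bar{\mathcal M}$ such that
\[
\Lambda[f]=\max_{\mu\in\mathcal M}\int_{\R^n}fd\mu\qquad\text{for all }f\in\cH.
\]
\end{theorem}

\begin{proof}
The set $\mathcal M=\{\ell\in\cH^*:\ell\le\Lambda\}$ is closed in $\cH^*$, and
$\Lambda[f]=\max_{\ell\in\mathcal M}\ell(f)$ by the Hahn--Banach theorem. A point $\ell\in\cH^*$
outside the compact convex set $\bar{\mathcal M}$ is strictly separated from it by a continuous
linear form on $\cH^*$, that is, by evaluation at some $f\in\cH$. Then
$\ell(f)>\Lb[f]\ge\Lambda[f]$ by Theorems \ref{measures} and \ref{erg}, so
$\ell\notin\mathcal M$. Hence $\mathcal M$ is a closed subset of $\bar{\mathcal M}$.
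\end{proof}

If $G$ is linear, then $a_f(T)=T\Lb[f]$ and so $\Lambda=\Lb$. In \cite[Example 4.7]{HLWZ} the two
expectations are separated by a quartic function of a $G$-Ornstein--Uhlenbeck process. In the
plane a linear function suffices, and both values can be computed.

\begin{example}\label{ex}{\upshape
Suppose that $G$ is not linear, so that $G(Q)+G(-Q)>0$ for some $Q\in\mathbb S_d$. Put
$N_t=Q_{ij}\langle B^i,B^j\rangle_t$, and let $Y=(Y^1,Y^2)$ solve
\[
dY^1_t=-Y^1_tdt+dN_t,\qquad dY^2_t=-2Y^2_tdt+2dN_t,\qquad Y_0=0.
\]
Here (H1) and (H2) hold for every $p$, with $\eta=1$. Take $f(y)=y_1-y_2$. Then
$f(Y_t)=\int_0^tk(t-s)dN_s$, where $k(r)=e^{-r}-2e^{-2r}$. The kernel $k$ changes sign at
$\log2$, and $\int_0^\infty k^+dr=\int_0^\infty k^-dr=\frac14$. By (P3) and Theorem \ref{main},
\[
\Lb[f]=\int_0^\infty2G(k(r)Q)dr=\frac{G(Q)+G(-Q)}{2}>0.
\]
On the other hand, the equations give $\int_0^Tf(Y_t)dt=\frac12Y^2_T-Y^1_T$. The
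$G$-expectation of this variable is bounded in $T$ by Theorem \ref{main}(i). Hence
$\Lambda[f]=0$.
}\end{example}

\begin{remark}{\upshape
Since $t\mapsto f(Z_t)$ is continuous in $L^1_G$, we have $a_f(T)/T\to\Lb[f]$ as $T\downarrow0$.
So $\Lb[f]$ and $\Lambda[f]$ are the slopes of one subadditive function at zero and at infinity,
and they agree exactly when $a_f$ is linear. A related gap between one-step means and long-run
means of stationary sequences appears in \cite{HLPQ}.
}\end{remark}

\begin{remark}{\upshape
In \cite{HLWZ}, $G$ is assumed non-degenerate for the ergodic results, and the limit
$\Lambda[f]$ is obtained as the constant in an ergodic PDE whose solvability is quoted from
\cite{HW}. We neither use nor reprove that solvability. The proofs above do not need
non-degeneracy; that it can be dropped for running costs of this kind was already remarked in
\cite[Remark 6.4]{HW}.
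}\end{remark}

\end{document}
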